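# A short proof of Hsu's n + 5 theorem for maximin shares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hsu proved that n agents with additive utilities of arbitrary sign have a maximin share allocation of at most n + 5 items if n ≤ 3, if some agent has a non-negative share, or if all items are chores. We prove a more general statement using one counting argument and one induction. The only outside result needed is Hall's theorem. We also show that Hsu's side conditions cannot be dropped, answering his open problem. An appendix gives short proofs of the three principal EFX orientation theorems of the same dissertation.

## 1. Introduction

There are n agents and a set M of m items. Agent i has an additive utility function $u_i$, whose values may have either sign. An *allocation* distributes all the items, and bundles may be empty. The *maximin share* [5] of agent i is

$$\mu_i=\max_{(B_1,\dots,B_n)}\ \min_j u_i(B_j),$$

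where the maximum is over partitions of M into n bundles. A partition attaining it is an *MMS partition* of i. An *MMS allocation* gives each agent i utility at least $\mu_i$.

Hsu's dissertation [11] has three independent parts. Our subject is its first main theorem.

**Theorem 1** (Hsu [10], [11, Theorem 3.3]). *Let m ≤ n + 5. An MMS allocation exists if at least one of the following holds:*

1. *n ≤ 3;*
2. *some agent has $\mu_i\ge 0$;*
3. *every item has non-positive utility for every agent.*

### Previous results

For goods, existence was proved for m ≤ n + 3 by Bouveret and Lemaître [4], for m ≤ n + 4 by Kurokawa, Procaccia and Wang [14], and for m ≤ n + 5 by Feige, Sapir and Tauber [8]. The last proof treats n = 3, 4, 5 separately and uses non-negativity. The same paper gives counterexamples with three agents and nine items.

More items can be allowed for goods or for chores when n is large. Hummel [13] showed this for additive utilities. Feige [7] determined the threshold n + Θ(log n) for monotone utilities, and also surveys recent additive counterexamples. These existence results do not cover mixed signs.

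To our knowledge, Hsu's is the only previous proof of Theorem 1. It consists of fourteen numbered results [11, Chapter 4]. For three agents, it studies disjointness graphs of MMS partitions and distinguishes cases by bundle sizes. It then adds a ninth item and applies a three-case proposition from [8]. Conditions 2 and 3 have separate inductions, the latter with its own reduction rule.

### What is new

- **One count settles three agents.** In a counterexample, eight of the nine intersections of two agents' partitions must be nonempty. With at most eight items, this determines the configuration, and we can write down an allocation. This replaces the disjointness graphs, the cases on bundle sizes and the nine-item proposition.
- **One induction settles the rest.** We keep the agents' thresholds fixed and assume only that their partitions have no empty bundle. Signs play no part in the inductive step. The resulting Theorem 2 also covers instances outside Theorem 1, in which all shares are negative and utilities have both signs.
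- **The side conditions cannot be dropped.** Hsu asks whether m ≤ n + 5 alone suffices [11, Section 4.3]. Section 3 gives a counterexample for every n ≥ 16.

Several ingredients are known. The first step of Lemma 3 and the table of nine intersections appear in the three-agent algorithm of Amanatidis et al. [1]. The final exchange in that lemma adapts one from [8]. Sorting the items is due to [4]. The singleton reduction and the copying of an agent are from [10]. The matching step is the lone-divider method [15], applied to small bundles as in [10, 13].

Section 2 contains the entire proof of Theorem 1.

## 2. The proof

Give each agent i a fixed real threshold $t_i$. She *accepts* a set S if $u_i(S)\ge t_i$, and *rejects* it otherwise. A *witness* for i is a partition of the items into n bundles that she accepts. An allocation is *acceptable* if every agent accepts her own bundle. We write S + x and S − x for adding and removing an item.

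**Theorem 2.** *Let m ≤ n + 5, and let each agent i have a witness $P_i$. If n ≤ 3, or if no $P_i$ has an empty bundle, then an acceptable allocation exists.*

We use two consequences of additivity for an agent i who has a witness.

**Averaging.** She accepts at least one bundle of every partition into n bundles, because $u_i(M)\ge nt_i$.

**Merging.** Suppose she rejects a set R contained in the union of two bundles A, B of her witness. Then

$$u_i((A\cup B)\setminus R)\ \ge\ 2t_i-u_i(R)\ >\ t_i .$$

So replacing A and B by $(A\cup B)\setminus R$ partitions $M\setminus R$ into n − 1 bundles that she accepts.

The case n = 1 is trivial. For n = 2, agent 2 takes a bundle of $P_1$ that she accepts, and agent 1 takes the other.

### Three agents

**Lemma 3.** *Theorem 2 holds for n = 3.*

*Proof.* Suppose there is no acceptable allocation, and let {i, j, k} = {1, 2, 3}.

By averaging, j and k each accept a bundle of $P_i$. They cannot accept different bundles, since i could then take the third. So both accept one bundle $F_i$ of $P_i$, and both reject the other two.

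Each rejected bundle R of $P_i$ meets all three bundles of $P_j$. Otherwise, give R to i. By merging, j splits $M\setminus R$ into two bundles that she accepts. Since k rejects R, she accepts one of these two by averaging, and j takes the other.

Consider the nine intersections of a bundle of $P_i$ with a bundle of $P_j$. By the previous paragraph, applied to (i, j) and to (j, i), the eight intersections other than $F_i\cap F_j$ are nonempty. Since m ≤ 8,

$$F_i\cap F_j=\varnothing,\quad\text{and each of the other eight intersections is a single item.}\tag{$*$}$$

Thus $F_1,F_2,F_3$ are disjoint pairs, and exactly two items x, y lie outside them. Choose the names so that agents 1 and 2 both value y at least as much as x.

Let $T_i$ be the bundle of $P_i$ containing x. By (∗), it consists of x, one item of $F_j$ and one item of $F_k$, and any two of $T_1,T_2,T_3$ share only x. So the three pairs $T_i-x$ partition $M\setminus\{x,y\}$. The following allocation is therefore acceptable, a contradiction:

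$$\begin{cases}(F_1+x+y,\ \ F_2,\ \ F_3)&\text{if }u_1(x)\ge0,\\[2pt] (T_1-x,\ \ T_2-x+y,\ \ T_3)&\text{if }u_1(x)<0.\end{cases}$$

∎

### The induction

We use Hall's theorem [9]: one side of a finite bipartite graph can be matched into the other if each of its subsets Y has at least |Y| neighbours.

*Proof of Theorem 2.* We use induction on n. Let n ≥ 4, so that no witness has an empty bundle.

**Case 1: every witness contains a singleton.**

We may assume that all agents rank the items in the same order. To see this, let each agent number the items from her best to her worst, and consider the instance whose items are the numbers 1, …, m. Witnesses carry over with the same bundle sizes. Given an acceptable allocation of the numbers, for r = 1, …, m let the owner of r take her favourite remaining item. Only r − 1 items are gone, so it is worth at least her r-th best.

Now let $\{s_i\}$ be a singleton of $P_i$, and say $s_1$ is last among $s_1,\dots,s_n$ in the common order. Give $s_1$ to agent 1. Each other agent j exchanges $s_1$ and $s_j$ in her witness and deletes the bundle $\{s_1\}$. Her remaining bundles keep their sizes and lose no value, so induction applies.

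**Case 2: some witness, say $P_1$, contains no singleton.**

Since m ≤ n + 5 ≤ 2n + 1, at least n − 1 bundles of $P_1$ are pairs. Take n − 1 such pairs, and join each to those agents among 2, …, n who accept it. If this graph has a perfect matching, use it and give the last bundle to agent 1.

Otherwise, by Hall's theorem, there is a minimal set Y of pairs with fewer than k = |Y| neighbours. Give one pair of Y to agent 1. By minimality and Hall's theorem, the other k − 1 pairs can be matched to neighbours of Y. Give them out accordingly. This serves every neighbour of Y, so the n − k remaining agents reject every pair in Y.

Each remaining agent now merges k times, once for each pair in Y. This is possible because a pair meets at most two bundles. She obtains a witness with n − k bundles for the remaining m − 2k items, and at most k of these bundles are empty. Add k dummy items of value zero, which each agent distributes so as to fill her empty bundles. There are now m − k ≤ (n − k) + 5 items. Apply induction and discard the dummies. ∎

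### Deduction of Theorem 1

Put $t_i=\mu_i$ and take MMS partitions as witnesses.

*Condition 1* is covered directly by Theorem 2.

*Condition 2.* Let agent 1 have the largest share. If $\mu_1=0$, give her everything: then $u_1(M)\ge0$, and every other agent accepts the empty bundle. If $\mu_1>0$, replace each agent with a non-positive share by a copy of agent 1. All thresholds are now positive, so no witness has an empty bundle, and Theorem 2 applies. Agent 1 then collects the bundles of her copies, which have positive value to her. The replaced agents accept the empty bundle.

*Condition 3.* Add dummy items until m = n + 5. If a witness has an empty bundle, it also has a bundle with at least two items. Move one of those items to the empty bundle. Both resulting bundles are accepted, since all values are non-positive. Repeat until no bundle is empty, apply Theorem 2, and discard the dummies. ∎

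## 3. The bound m ≤ n + 5 alone is not enough

The construction perturbs a common weight function, as do the counterexamples in [8, 14].

**Theorem 4.** *If $3\le n\le\binom r{\lfloor r/2\rfloor}$, there is an additive instance with n agents and 3r + 3 items that has no MMS allocation.*

For r = 6 and n = 16, this gives m = 21 = n + 5. Taking the least admissible r gives m ≤ n + 5 for every n ≥ 16, and m = O(log n). In particular, the hypothesis on empty bundles cannot be removed from Theorem 2.

*Proof.* There are three chores a, b, c and a set G of 3r goods (p, ℓ), with *position* p ∈ {1, …, r} and *level* ℓ ∈ {0, 1, 2}. Define additive weights by

$$w(p,\ell)=r\,4^p+\ell .$$

The weight of a set of goods determines its sum of levels, which is the remainder modulo 4r. It also determines the number of its goods at each position, given by the base-4 digits of the quotient.

The agents are n distinct subsets X of {1, …, r}, each of size ⌊r/2⌋. Agent X partitions G into three sets by assigning the levels at each position as follows.

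| | $A_X$ | $B_X$ | $C_X$ |
|---|---|---|---|
| p ∈ X | 0 | 2 | 1 |
| p ∉ X | 2 | 1 | 0 |

The weights $w(A_X),w(B_X),w(C_X)$ do not depend on X. Let $u_X(g)=w(g)-1/(r+1)$ for $g\in A_X$, and let $u_X(g)=w(g)$ for the other goods. Put H = w(G) + 1, and choose X's values for the chores so that

$$u_X(A_X+a)=u_X(B_X+b)=u_X(C_X+c)=-H.$$

These three bundles, together with n − 3 empty ones, show that $\mu_X\ge-H$.

Suppose an MMS allocation exists. A bundle with at least two chores is worth at most −2H + w(G) < −H. So a, b, c go to three distinct agents Z, X, Y, together with disjoint sets of goods A, B, C. Each of these agents receives at least −H, so

$$w(A)\ge u_Z(A)>w(A_Z)-1,\qquad w(B)\ge u_X(B)\ge w(B_X),\qquad w(C)\ge u_Y(C)\ge w(C_Y).$$

By integrality, $w(A)\ge w(A_Z)$. Since $w(A_Z)+w(B_X)+w(C_Y)=w(G)$, all the inequalities for B and C are equalities.

Hence B avoids $A_X$, has one good at each position, and has the same sum of levels as $B_X$. At every position, $B_X$ contains the higher of the two goods outside $A_X$. So $B=B_X$. Likewise $C=C_Y$, since $C_Y$ always contains the lower of the two goods outside $A_Y$.

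Now take p ∈ Y ∖ X. The good (p, 1) lies in both B and C, a contradiction. ∎

## Appendix. The orientation theorems

We now prove Theorems 3.7, 3.6 and 3.4 of [11]. Nothing above depends on them.

Agents are vertices and items are edges. An edge affects only the utilities of its ends. An *orientation* π gives each edge to one of its ends, and $\pi_v$ denotes the bundle of v. Loops are allowed.

### A. Chores

Here there are no parallel edges. Each $u_v$ is non-increasing under inclusion, and vanishes on every set whose edges all have value zero. An orientation is EFX₀ if $u_v(\pi_v-f)\ge u_v(\pi_w)$ for all v ≠ w and $f\in\pi_v$.

Hsu and King [12] obtain running time $O((|V|+|E|)^2)$ through three nested reductions. A single reduction gives linear time.

**Theorem A.** *In time O(|V| + |E|), one can find an EFX₀ orientation or decide that none exists.*

*Proof.* An orientation is EFX₀ exactly when no vertex v receives distinct edges e, f with $u_v(e)<0$. (This is observed in [12] for "objective" instances.) If there is no such pair, then $u_v(\pi_v-f)=0$ for every $f\in\pi_v$. If there is one, then e or f joins v to some w ≠ v, and $u_v(\pi_v-f)<0=u_v(\pi_w)$.

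Use one Boolean variable for the direction of each non-loop edge. At each vertex v, list the incident edges $e_1,\dots,e_d$, with those of value zero first. Let $\ell_k$ be the literal "v receives $e_k$", which is the constant true for a loop. The condition says that if v receives a negative edge, then she receives no earlier edge.

Following the sequential encoding [16], introduce variables $y_0,\dots,y_d$ at v. For 1 ≤ k ≤ d, add the clauses

$$\ell_k\Rightarrow y_k,\qquad y_{k-1}\Rightarrow y_k,\qquad\text{and, if }u_v(e_k)<0,\quad y_{k-1}\Rightarrow\neg\ell_k .$$

These clauses imply the condition. Conversely, if the condition holds, setting $y_k=\ell_1\vee\dots\vee\ell_k$ satisfies them. This is a 2-SAT instance of linear size, and 2-SAT is solvable in linear time [2]. ∎

### B. Goods with two weights

Now parallel edges are allowed and utilities are additive. Each edge is worth α (*heavy*) or β (*light*) to both ends, where α > β ≥ 0. An orientation is EFX₀ if $u_v(\pi_v)\ge u_v(\pi_w-g)$ for all v ≠ w and $g\in\pi_w$.

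A *link* is the set of all edges between two distinct adjacent vertices. It is *heavy* if it contains a heavy edge. A *heavy component* is a component of the subgraph of heavy edges. It is a *non-trivial odd multitree* if it has at least two vertices and no heavy loop, and its heavy links form a tree and each contain an odd number of heavy edges.

**Theorem B.** *If no heavy component is a non-trivial odd multitree, then an EFX₀ orientation exists and can be found in polynomial time.*

*Proof.* Assume the multigraph is connected. Let d(v) = α if v lies on a heavy link, and d(v) = β otherwise.

Deal the edges of each link alternately into a first and a second half, heavy edges first. For a link at v, the first half exceeds the second in value by an amount in [0, d(v)]. Call a link *shareable* if it has at least two edges and an even number of heavy edges. Both of its halves then contain an edge of the link's largest weight, and their values differ by at most β.

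We give each vertex v a *home*: an incident link or loop containing an edge of weight at least d(v). Only a shareable link may be the home of both its ends.

By hypothesis, each heavy component with at least two vertices contains a heavy loop, a cycle of heavy links, or a shareable heavy link. Use one such structure to give homes to its own vertices. Extend by a search along heavy links, and afterwards along the other links. Each newly reached vertex takes the link by which it was reached.

If there is no heavy link at all, start instead from any loop, cycle of links, or shareable link. If none exists, the graph is a simple tree. Orienting it away from a root gives each vertex at most one edge, which is EFX₀.

Now give loops to their vertices, and give one half of each link to each end:

- If the link is nobody's home, assign its halves arbitrarily.
- If it is the home of exactly one end, that end gets the first half.
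- The shared homes vw are vertex-disjoint and are treated last. Name the ends so that v holds an edge outside the link if either end does, and give w the first half.

Every vertex v gets at least d(v) from her home, so she has no envy across any other link. The only possible envy is therefore that of v towards w in a shared home, and it is at most β. If v holds an outside edge, this envy disappears. Otherwise w holds only edges of the link, and deleting any one of them removes the envy. ∎

**Theorem C.** *For each fixed q ≥ 2, deciding whether an EFX₀ orientation exists is NP-complete for bipartite multigraphs of multiplicity q in which α > qβ and every heavy component is a non-trivial odd multitree.*

*Proof.* Membership in NP is clear. We encode choices by roots of heavy trees, as Blažej et al. [3] do for binary utilities. By Döcker [6], 3-SAT is NP-complete when each clause has three distinct variables, all positive or all negated, and each literal occurs exactly twice.

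Put β = 1 and α = q + 2. For each variable, join two literal vertices x and x̄ by a heavy edge. For each clause, create a centre c, and create a port p and a leaf l for each of its literals. Join p to l by a heavy edge, to c by one heavy and one light edge, and to its literal vertex by a light *connector*.

To make the multiplicity exactly q, add a separate link with one heavy and q − 1 light edges. It is oriented EFX₀ by giving the heavy edge to one end and the rest to the other. The graph is bipartite because the literals in each clause have the same sign. Its heavy edges form simple non-trivial trees.

Suppose an EFX₀ orientation exists. In each variable or clause tree, some vertex r receives no heavy edge, and so has utility at most 3 < α. Every heavy neighbour of r must then hold the heavy edge from r and nothing else. Thus x and x̄ do not both receive connectors, and we can make true every literal that receives one.

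In a clause tree, if r is the centre or a leaf, then some port does not hold its connector. If r is a port, then c holds only the heavy edge from r. Each other port then holds edges worth α + 1 to c, and so cannot also hold its connector. In both cases the clause has a true literal.

Conversely, take a satisfying assignment. Give each variable edge to its false literal. Give each connector to its literal if that literal is true, and to its port otherwise. In each clause, choose a true literal, and orient all edges among the centre, ports and leaves away from that literal's leaf.

True literals and chosen leaves envy only vertices that hold a single edge. A chosen port has utility α and envies only its centre, which holds exactly their two common edges. Deleting either edge removes this envy. No other vertex of these gadgets has envy, so the orientation is EFX₀. ∎

## References

1. G. Amanatidis, E. Markakis, A. Nikzad, A. Saberi. Approximation algorithms for computing maximin share allocations. *ACM Trans. Algorithms* 13 (2017).
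2. B. Aspvall, M. Plass, R. Tarjan. A linear-time algorithm for testing the truth of certain quantified Boolean formulas. *Inform. Process. Lett.* 8 (1979), 121–123.
3. V. Blažej et al. Tractable graph structures in EFX orientation. arXiv:2506.15379.
4. S. Bouveret, M. Lemaître. Characterizing conflicts in fair division of indivisible goods using a scale of criteria. *Auton. Agents Multi-Agent Syst.* 30 (2016), 259–290.
5. E. Budish. The combinatorial assignment problem: approximate competitive equilibrium from equal incomes. *J. Polit. Econ.* 119 (2011), 1061–1103.
6. J. Döcker. Monotone 3-Sat-(2,2) is NP-complete. arXiv:1912.08032.
7. U. Feige. On MMS allocations with few items. arXiv:2610.06125.
8. U. Feige, A. Sapir, L. Tauber. A tight negative example for MMS fair allocations. WINE 2021. arXiv:2104.04977.
9. P. Hall. On representatives of subsets. *J. London Math. Soc.* 10 (1935), 26–30.
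10. K. Hsu. Existence of MMS allocations of mixed manna. ECAI 2024. arXiv:2401.07490.
11. K. Hsu. *Fair Division of Indivisible Items.* PhD dissertation, University of Victoria, 2025. arXiv:2510.12158.
12. K. Hsu, V. King. Polynomial-time algorithms for fair orientations of chores. arXiv:2501.13481.
13. H. Hummel. On lower bounds for maximin share guarantees. IJCAI 2023. arXiv:2302.00264.
14. D. Kurokawa, A. Procaccia, J. Wang. When can the maximin share guarantee be guaranteed? AAAI 2016.
15. H. Kuhn. On games of fair division. In *Essays in Mathematical Economics in Honor of Oskar Morgenstern*, 1967.
16. C. Sinz. Towards an optimal CNF encoding of Boolean cardinality constraints. CP 2005.
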